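# Generalised discriminants, clusters and restrictions of the quantum Calogero–Moser–Sutherland operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev and Veselov obtained the deformed Calogero–Moser–Sutherland (CMS) operators by restricting the CMS operator with infinitely many particles to the generalised discriminants. We prove the converse: for every $\theta\ne0$ no other proper irreducible subvariety admits such a restriction. More generally, we describe all invariant ideals without embedded components. New supports appear exactly when $\theta=-r/s$ with coprime $r,s\ge2$. They require a non-reduced structure and carry matrix CMS operators with three sorts of particles. As applications we prove the Sergeev–Veselov conjecture on radicals and extend their finite generation theorem to negative rational $\theta$.

## 1. Introduction

The aim of this paper is to classify the restrictions of the CMS operator
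$$
\mathcal L=\sum_i\Big(x_i\frac{\partial}{\partial x_i}\Big)^2+2\theta\sum_{i\ne j}\frac{x_ix_j}{x_i-x_j}\frac{\partial}{\partial x_i}\tag{1}
$$
acting on the algebra $\Lambda=\mathbb C[p_1,p_2,\dots]$ of symmetric functions. Throughout, $\theta$ is a non-zero complex number. The operator restricts to a closed subscheme of the Macdonald variety $\operatorname{Spec}\Lambda$ precisely when it preserves the corresponding ideal. We call such ideals *invariant*.

The main theorem of Sergeev and Veselov [SV2] says that the kernel of the homomorphism
$$
\varphi_{n,m}:\ p_k\mapsto\sum_{i=1}^nx_i^k-\frac1\theta\sum_{j=1}^my_j^k
$$
is invariant, and that the restriction to the *generalised discriminant* $\mathcal D_{n,m}=\operatorname{Spec}(\Lambda/\ker\varphi_{n,m})$ is the deformed CMS operator. For $\theta\notin\mathbb Q_{\le0}$ they also classified, by means of Jack polynomials, the ideals preserved by all the quantum integrals. Later they showed that the integrals restrict to $\mathcal D_{n,m}$ for every $\theta\ne0$ [SV3].

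For finitely many particles, M. Feigin [F] found the radical ideals preserved by a rational Cherednik algebra. All submodules of its polynomial representation in type $A$ are described in [ES]. These classifications also assume invariance under a large algebra of operators.

We assume only invariance under $\mathcal L$, and show that *the generalised discriminants are the only proper irreducible invariant subvarieties*. No genericity of $\theta$, homogeneity or finite-dimensionality is required.

One might expect every invariant subscheme to be a thickening of a union of generalised discriminants. We prove that this fails exactly when
$$
\theta=-r/s,\qquad r,s\ge2,\qquad \gcd(r,s)=1.
$$
We call these values *exceptional*. For them the particles of masses $1$ and $-1/\theta$ are joined by *clusters* of mass $s$, each with $(r+s-1)!/(r!\,s!)$ internal states. Other matrix versions of the deformed operators, defined on reduced strata, are constructed in [FVV].

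The proof makes no use of Jack polynomials. We regard the generic point of an invariant subscheme as a finitely supported distribution on the line, as Petukhov and Sierra [PS] do for Poisson ideals of the Witt algebra. We then separate the points of its support, in the spirit of the formal neighbourhood arguments of [BE, BCES]. One step uses the classification of finite-dimensional representations of Cherednik algebras by Berest, Etingof and Ginzburg [BEG].

The paper is organised as follows. Section 2 contains three finiteness lemmas, and Section 3 treats a single point of the support. The main theorem is stated and proved in Section 4. In Section 5 we show that the quantum integrals restrict to the new subschemes. Section 6 gives the applications. In the last section we show that the classification does not extend in the obvious way to embedded components.

## 2. The CMS operator and invariant ideals

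We grade $\Lambda$ by $\deg p_k=k$, write $E$ for the degree operator and put $\Lambda_+=(p_1,p_2,\dots)$. The *length* of a monomial in the $p_k$ is the number of its factors. A direct calculation with (1) gives
$$
\mathcal L(FG)=F\mathcal LG+G\mathcal LF+2\Gamma(F,G),\qquad \Gamma(p_j,p_k)=jk\,p_{j+k},\tag{2}
$$
$$
\mathcal Lp_k=\big((1-\theta)k^2+\theta k\big)p_k+\theta k\sum_{i=1}^{k-1}p_ip_{k-i},\tag{3}
$$
where $\Gamma$ is a derivation in each argument.

For $f\in z\mathbb C[z]$ define $p(f)$ linearly by $p(z^k)=p_k$, and let $D=z\,d/dz$. Then (3) reads
$$
\mathcal Lp(f)=p\big((1-\theta)D^2f+\theta Df\big)+\theta\,(p\otimes p)\Big(z_1z_2\frac{f'(z_1)-f'(z_2)}{z_1-z_2}\Big).\tag{4}
$$

An ideal is *$c$-invariant* if it is preserved by $\mathcal L_c=\mathcal L+cE$, where $c\in\mathbb C$. For $v\in z\mathbb C[z]$ let $X_v$ be the derivation with $X_vp(f)=p(vDf)$. Since $kX_{z^k}=\Gamma(p_k,\cdot)$, every $c$-invariant ideal is preserved by all $X_v$.

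We use two standard facts. In characteristic zero, a derivation preserving an ideal preserves its radical and its minimal primes. Differential operators extend uniquely to localisations and to étale extensions. In particular, if $\mathfrak p$ is a minimal prime of $I$, then the *isolated primary component*
$$
\ker\big(\Lambda\to(\Lambda/I)_{\mathfrak p}\big)
$$
is preserved by every differential operator that preserves $I$.

If an ideal preserved by the $X_v$ contains $F$, then modulo this ideal
$$
X_{z^k}F=\sum_j j\frac{\partial F}{\partial p_j}\,p_{j+k}=0,\qquad k\ge1.\tag{5}
$$
This is a linear recurrence for the sequence $p_k$. For a non-zero prime ideal we get a non-trivial recurrence by taking $F\ne0$ of minimal length, since some derivative of $F$ then lies outside the ideal.

**Lemma 1.** *A non-zero $c$-invariant ideal $I$ contains, for every $k$, an element of the form $p_k^N+(\text{terms of length}<N)$.*

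**Proof.** Let $I^{top}$ be the ideal spanned by the components of maximal length of the elements of $I$. It is preserved by the $X_v$. It is also preserved by the derivation
$$
Y:\ p_k\mapsto\theta k\sum_{i=1}^{k-1}p_ip_{k-i},
$$
which is the only part of $\mathcal L_c$ that raises the length.

Let $\mathfrak q$ be a minimal prime of $I^{top}$, and let $K$ be the algebraic closure of the fraction field of $\Lambda/\mathfrak q$. By (5), the series $W(u)=\sum p_ku^{-k}$ is a rational function over $K$. The derivation $Y$ extends to $K$, and
$$
YW=-\theta u\frac{d}{du}(W^2).
$$
At a non-zero pole of $W$ of order $d$, the left side has a pole of order at most $d+1$, while the right side has order $2d+1$. At $u=0$ these orders are at most $d$ and exactly $2d$. So $W$ has no poles, and $W=0$. Thus $\mathfrak q=\Lambda_+$, and a power of $p_k$ lies in $I^{top}$. ∎

We call a proper ideal *punctual* if it contains all homogeneous elements of sufficiently large degree.

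**Lemma 2.** *A proper $c$-invariant ideal $J$ containing $p_k$ for all large $k$ is punctual.*

**Proof.** By Lemma 1 the algebra $\Lambda/J$ is finite-dimensional. Passing to a primary component, we may assume that it is local, with residue map $\pi:\Lambda\to\mathbb C$. As operators on $\Lambda/J$,
$$
[\mathcal L_c,p_k]=\mathcal L_c(p_k)+2kX_{z^k}.
$$
The derivation $X_{z^k}$ is nilpotent on each generator $p_j$, hence nilpotent. Taking traces gives $\pi(\mathcal L_cp_k)=0$ for all $k$. If $j$ were the largest index with $\pi(p_j)\ne0$, then (3) with $k=2j$ would give $\pi(p_j)^2=0$. So all $p_j$ are nilpotent modulo $J$, and the claim follows. ∎

The next lemma uses the second order part of $\mathcal L$. It is false for ideals such as $\Lambda_+^2$, which are preserved only by the $X_v$.

**Lemma 3.** *Let $I$ be an invariant ideal, and let $\pi:\Lambda\to K$ be a homomorphism to a field with $\pi(I)=0$. If $\sqrt I$ contains an element with non-zero differential at $\pi$, then so does $I$.*

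**Proof.** Extend the scalars to $K$. Put $\mathfrak m=\ker\pi$ and $\tilde p(f)=p(f)-\pi(p(f))$. Let $F\in\sqrt I$ be the given element. By (5) there is a non-zero $h\in zK[z]$ such that $p(f)=\tilde p(f)$ for all $f\in(h)$.

Let $T$ be the ideal of lowest order forms of the elements of $I$ in the variables $\tilde p_k$. For $v\in(h)$ the derivation $X_v$ is linear in these variables, so it preserves $T$. Consider the following statement.

$(T_N)$ *There are a non-zero $f\in zK[z]$ and a non-zero ideal $V\subset(h)$ such that $\tilde p(f)^{N-1}p(V)\subset T$.*

Some power $F^N$ lies in $I$ and has lowest form $\tilde p(f)^N$. Applying $X_v$ with $v\in(h)$ gives $(T_N)$. The lemma follows from $(T_1)$, so it suffices to deduce $(T_{N-1})$ from $(T_N)$ for $N\ge2$.

Put $U=V\cdot(Df)^2$. If $v\in V\cdot Df$, then $vDU\subset U$, and the products $vDf$ exhaust $U$. Applying these $X_v$, we obtain by induction on $j$
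$$
\tilde p(f)^{N-j}p(U)^j\subset T,\qquad j=1,\dots,N.
$$
Choose a non-zero $g\in U\cap(h^6)$. Then $I$ contains an element $p(g)^N+G$ with $G\in\mathfrak m^{N+1}$.

Given $v\in(h)$, take $w\in zK[z]$ with $Dw=v$. The operator $M=[\mathcal L,X_w]$ preserves $I$. It satisfies the product rule (2) with $\Gamma$ replaced by
$$
\Gamma_M\big(p(f_1),p(f_2)\big)=2p(v\,Df_1\,Df_2)\in\mathfrak m.
$$
Hence $M\mathfrak m^{N+1}\subset\mathfrak m^N$.

We claim that $Mp(g)\in\mathfrak m$. Let $\mathfrak a$ be the ideal generated by $p(h^2K[z])$, so that $X_w\mathfrak a\subset\mathfrak m$. The divided difference of a multiple of $h^4$ lies in $(h(z_1)^2,h(z_2)^2)$. So (4) gives $\mathcal Lp(f_1)\in\mathfrak a$ for all $f_1\in(h^5)$. Taking $f_1=g$ and $f_1=wDg$ proves the claim.

Therefore
$$
M\big(p(g)^N+G\big)\equiv2N(N-1)\,p(g)^{N-2}\,p\big(v(Dg)^2\big)\pmod{\mathfrak m^N}
$$
for all $v\in(h)$. This gives $(T_{N-1})$. ∎

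## 3. The rational operator and clusters

As in [SV3], we adjoin a variable $p_0$, the *mass*, and extend $\mathcal L$ to $\hat\Lambda=\Lambda[p_0]$ linearly over $\mathbb C[p_0]$. Let $\partial$ be the derivation $p_k\mapsto kp_{k-1}$, and put
$$
\mathcal H=\tfrac12[\partial,[\partial,\mathcal L]].
$$
In $N$ variables, with $p_0=N$, we have $\partial=\sum\partial_i$, and
$$
\mathcal H=\sum_i\partial_i^2+2\theta\sum_{i\ne j}\frac{1}{x_i-x_j}\partial_i
$$
is the rational Calogero–Moser operator. An identity in $\hat\Lambda$ holds if it holds for all $N$.

Define $e_k$ and $g_k$ by $\sum e_kt^k=\prod(1+x_it)$ and $\sum g_kt^k=\prod(1-x_it)^{-\theta}$. Applying $\partial$ and $\mathcal H$ to $\prod(u-x_i)$ and $\prod(u-x_i)^{-\theta}$, we find
$$
\begin{aligned}
\partial e_k&=(p_0-k+1)e_{k-1},&\qquad \mathcal He_k&=-\theta\,\partial^2e_k,\\
\partial g_k&=(\theta p_0+k-1)g_{k-1},&\qquad \mathcal Hg_k&=\partial^2g_k.
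\end{aligned}\tag{6}
$$

Introduce the centre of mass $\xi=p_1/p_0$ and the central moments $q_j=p((z-\xi)^j)$, where $p(1)=p_0$. Then
$$
\hat\Lambda[p_0^{-1}]=\Lambda^\circ[\xi],\qquad \Lambda^\circ=\mathbb C[p_0^{\pm1},q_2,q_3,\dots].
$$
Here $\partial=d/d\xi$ and $\mathcal H=p_0^{-1}\partial^2+\mathcal H^\circ$, with $\mathcal H^\circ$ acting on the coefficients in $\Lambda^\circ$. On $\Lambda^\circ$ we have
$$
[\mathcal H^\circ,q_2]=4E+2\omega,\qquad \omega=(p_0-1)(\theta p_0+1).\tag{7}
$$
Every ideal preserved by $\partial$ has the form $\mathfrak j[\xi]$, where $\mathfrak j$ is an ideal of $\Lambda^\circ$.

For exceptional $\theta=-r/s$ define the *algebra of a cluster*
$$
\mathcal C=\Lambda/(e_k,\ k>s;\ \ g_k,\ k>r)=\Lambda/(\ker\varphi_{s,0}+\ker\varphi_{0,r}).
$$
Its defining ideal is invariant by [SV2, Theorem 1]. By (6) it is also preserved by $\partial$ when $p_0=s$. Hence $\mathcal C=\mathcal C^\circ[\xi]$, where $\mathcal C^\circ\cong\mathcal C/(e_1)$.

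The algebra $\mathcal C^\circ$ is known as the spherical part of the finite-dimensional representation of a Cherednik algebra [BEG, G]. We include a proof of the properties we need.

**Lemma 4.** *The algebra $\mathcal C^\circ$ is a graded complete intersection of dimension $(r+s-1)!/(r!\,s!)$ over $\mathbb C$. Its one-dimensional socle has degree $(r-1)(s-1)$.*

**Proof.** Put $e(t)=\sum_{i\le s}(-1)^ie_it^i$ with $e_1=0$, so that $g(t)=\sum g_kt^k=e(t)^{r/s}$. The equation $seg'=re'g$ gives
$$
\sum_{i=0}^s(-1)^i\big(s(k-i)-ri\big)e_ig_{k-i}=0.
$$
For $k=r+s$ the term containing $g_r$ vanishes. It follows that
$$
\mathcal C^\circ=\mathbb C[e_2,\dots,e_s]/(g_{r+1},\dots,g_{r+s-1}).
$$
At a common zero of these relations, $g$ is a polynomial and $e^r=g^s$. By coprimality $e=(1-bt)^s$, and $e_1=0$ forces $b=0$. So the relations form a regular sequence. The dimension and the socle degree are read off from the degrees of the generators and relations. ∎

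**Proposition 1.** *Let $A$ be a local Artinian $\mathbb C$-algebra, and let $\pi:\hat\Lambda\to A$ be a homomorphism whose kernel is preserved by $\partial$ and $\mathcal H$. Assume that $a=\pi(p_0)$ is invertible and that all $\pi(q_j)$, $j\ge2$, are nilpotent. Then one of the following holds:*

(i) *$\pi(p_k)=a\,\pi(\xi)^k$ for all $k$, and $(a-1)(\theta a+1)=0$;*

(ii) *$\theta=-r/s$ is exceptional, $a=s$, and $\pi$ induces an embedding of $\mathcal C$.*

*In case (ii), $\mathcal H^\circ$ and the multiplication operators generate $\operatorname{End}_{\mathbb C}\mathcal C^\circ$.*

**Proof.** The kernel of $\pi$ on $\Lambda^\circ[\xi]$ is $\mathfrak j[\xi]$, where $\mathfrak j$ is preserved by $\mathcal H^\circ$. By (7) the algebra $B=\Lambda^\circ/\mathfrak j\subset A$ is graded, and
$$
(\mathcal H^\circ)^kq_2^k=2^kk!\,\omega(\omega+2)\cdots(\omega+2k-2).\tag{8}
$$
Since $q_2$ is nilpotent and $A$ is local, we have $\omega=-2\kappa$ in $B$ for an integer $\kappa\ge0$. Then (8) shows that $q_2^\kappa\ne0$ in $B$.

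The operators $q_2/2$, $-\mathcal H^\circ/2$ and $E-\kappa$ form an $\mathfrak{sl}_2$-triple, and the first two are locally nilpotent on $B$. So the spectrum of $E-\kappa$ is symmetric, and $B$ vanishes in degrees above $2\kappa$. If $\kappa=0$, we obtain (i).

Let $\kappa>0$. Then $a-1$ and $\theta a+1$ are invertible. Denote by $e_k^\circ,g_k^\circ\in B$ the values of $e_k,g_k$ at $\xi=0$. From (6),
$$
\begin{aligned}
\mathcal H^\circ e_k^\circ&=-(\theta+a^{-1})(a-k+1)(a-k+2)\,e_{k-2}^\circ,\\
\mathcal H^\circ g_k^\circ&=(1-a^{-1})(\theta a+k-1)(\theta a+k-2)\,g_{k-2}^\circ.
\end{aligned}
$$
The elements $e_k^\circ,g_k^\circ$ vanish for large $k$, while $e_0^\circ=g_0^\circ=1$. Hence, for large $N$,
$$
\prod_{j=0}^N(a-j)=\prod_{j=0}^N(\theta a+j)=0.
$$
Since $A$ is local, $a=s$ and $\theta a=-r$ for some integers $r,s\ge2$. Descending induction in the same formulas gives $e_k^\circ=0$ for $k>s$ and $g_k^\circ=0$ for $k>r$.

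We now show that $r$ and $s$ are coprime. Let $\mathfrak h$ be the hyperplane $\sum x_i=0$ in $\mathbb C^s$. Then $B$ is the quotient of $\mathbb C[\mathfrak h]^{S_s}$ by a proper graded ideal of finite codimension, preserved by $\mathcal H^\circ$.

Let $\nabla$ denote the Dunkl operators. By Heckman's formula [H], if $F$ is symmetric and homogeneous of degree $d$, then $F(\nabla)$ acts on symmetric polynomials as $(\operatorname{ad}\mathcal H^\circ)^dF/(2^dd!)$. So $F(\nabla)$ preserves our ideal. Averaging over $S_s$ shows that the ideal lies in the radical of the pairing $(F(\nabla)G)(0)$ on $\mathbb C[\mathfrak h]$. The quotient by this radical is therefore a non-zero finite-dimensional module over the rational Cherednik algebra of $S_s$ with parameter $r/s$. By [BEG, Section 1.2], such modules exist only when the parameter has denominator exactly $s$. Thus $\gcd(r,s)=1$.

It follows that $B$ is a graded quotient of $\mathcal C^\circ$ which is non-zero in degree $2\kappa=(r-1)(s-1)$. Every non-zero ideal of $\mathcal C^\circ$ contains the socle, so Lemma 4 gives $B=\mathcal C^\circ$.

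Finally, the socle is spanned by $q_2^\kappa$. By (8), a non-zero ideal preserved by $\mathcal H^\circ$ contains $1$. The last assertion now follows from Burnside's theorem. ∎

## 4. Generalised discriminants and restrictions of the CMS operator

We first explain how several points interact. Let $A$ be a commutative $\mathbb C$-algebra, and let $S$ be the shift $u_k\mapsto u_{k+1}$ on sequences $(u_k)_{k\ge1}$ in $A$. A sequence is *located at* $\xi\in A$ if it is killed by a power of $S-\xi$. For $\xi=0$ this means that it is eventually zero. For invertible $\xi$ it means that $u_k=\xi^kQ(k)$ with $Q\in A[k]$. In both cases, termwise application of a differential operator on $A$ preserves the location.

Let $\xi_0=0,\xi_1,\dots,\xi_t$ have invertible differences. A sum of sequences located at these points determines its summands. Given such sequences $p_k^\alpha$, define homomorphisms $\Lambda\to A$ by
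$$
\pi^\alpha(p_k)=p_k^\alpha,\qquad \pi(p_k)=\sum_{\alpha=0}^tp_k^\alpha.
$$
The $A$-linear functional $p^\alpha:z^k\mapsto p_k^\alpha$ kills $z(z-\xi_\alpha)^NA[z]$ for large $N$. For $\alpha\ne0$ it therefore extends to rational functions whose denominator is invertible at $\xi_\alpha$. In particular, $p_0^\alpha=p^\alpha(1)$ is defined. For $\alpha=0$ it extends to such functions divisible by $z$. Put
$$
V_\alpha(u)=2\theta\sum_{\beta\ne\alpha}p^\beta\Big(\frac z{u-z}\Big),\qquad \mu=\sum_{\alpha\ne0}p_0^\alpha,
$$
so that $V_0(0)=-2\theta\mu$. Separating the cross terms in (4) gives
$$
\pi(\mathcal Lp_k)=\sum_{\alpha=0}^t\Big[\pi^\alpha(\mathcal Lp_k)+k\,p^\alpha(z^kV_\alpha)\Big].\tag{9}
$$
The summand with index $\alpha$ is located at $\xi_\alpha$. For $\alpha\ne0$ this holds because $\sum_{i=1}^{k-1}Q(i)Q(k-i)$ is a polynomial in $k$.

We can now define our list of ideals. Take integers $n,m,l\ge0$, with $l=0$ unless $\theta=-r/s$ is exceptional. Put $\mu=n-m/\theta+ls$, and let $J\subset\Lambda$ be a punctual $(-2\theta\mu)$-invariant ideal. Define $I_{n,m,l}(J)$ as the kernel of
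$$
\Lambda\longrightarrow R=\mathbb C[x_1,\dots,x_n,y_1,\dots,y_m]\otimes\mathcal C^{\otimes l}\otimes\Lambda/J,
$$
$$
p_k\longmapsto\sum_{i=1}^nx_i^k-\frac1\theta\sum_{j=1}^my_j^k+\sum_{i=1}^lp_k^{(i)}+p_k^0.\tag{10}
$$
Here $p_k^{(i)}$ and $p_k^0$ are the images of $p_k$ in the $i$-th copy of $\mathcal C$ and in $\Lambda/J$.

The value $\theta=-1$ needs a modification, because $(a-1)(\theta a+1)$ then has a double root. In this case we put $m=l=0$ and $B_n=\mathbb C[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1^2,\dots,\varepsilon_n^2)$. We replace $x_i^k$ by $(1+\varepsilon_i)x_i^k$, and $\Lambda/J$ by $(B_n\otimes\Lambda)/J$. Now $J$ is a proper ideal which contains all homogeneous elements of $\Lambda$ of large degree and is preserved by $\mathcal L+2\mu E$, where $\mu=n+\sum\varepsilon_i$.

In all cases $R$ is a polynomial ring over a local Artinian algebra. So $I_{n,m,l}(J)$ is primary. Its radical is the non-zero prime
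$$
\mathfrak p_{n,m,l}=\ker\Big(p_k\mapsto\sum_{i=1}^nx_i^k-\frac1\theta\sum_{j=1}^my_j^k+s\sum_{i=1}^lw_i^k\Big),
$$
whose variety we denote by $\mathcal D_{n,m,l}$.

**Theorem 1.** *Let $\theta\ne0$. The non-zero invariant primary ideals of $\Lambda$ are exactly the ideals $I_{n,m,l}(J)$. Every non-zero invariant ideal has finitely many minimal primes, and each of its isolated primary components belongs to this list. For $\theta\ne-1$ the data $(n,m,l,J)$ are determined by the ideal $I_{n,m,l}(J)$.*

The reduced case is the converse of the theorem of Sergeev and Veselov.

**Theorem 2.** *For every $\theta\ne0$, the CMS operator restricts to a proper reduced closed subscheme of $\operatorname{Spec}\Lambda$ if and only if this subscheme is a finite union of generalised discriminants $\mathcal D_{n,m}$.*

Geometrically, $\mathcal D_{n,m,l}$ consists of configurations of points with masses $1$, $-1/\theta$ and $s$. The thickening at each point of mass $s$ is forced. For $\theta\ne-1$ the only remaining freedom is a finite thickening $J$ at the origin.

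**Example.** Let $\theta=-2/3$. The curve $p_k=3w^k$ is not invariant, but its thickening
$$
p_k=(3+k^2\nu)w^k,\qquad \nu^2=0,
$$
is invariant. One checks from (2) and (3) that the restriction is the $2\times2$ matrix operator
$$
\tfrac13(w\partial_w)^2+\tfrac43w\partial_w+M,\qquad M(1)=0,\quad M(\nu)=-2-\tfrac23\nu.
$$

**Proof of Theorem 1.** We first check that the listed ideals are invariant. Number the summands of (10) by $\alpha$. They are located at the points $\xi_\alpha$, which are $0$, the $x_i$, the $y_j$ and the centres of the clusters. Invert the differences of these points, which are not zero divisors in $R$.

For $\alpha\ne0$ the operators $\mathcal L$ and $X_{z^k}$ induce operators $\mathcal L^\alpha$ and $X_{z^k}^\alpha$ on the corresponding factor. For a cluster this was noted in Section 3. For $p_k^\alpha=a\xi^k$ with $(a-1)(\theta a+1)=0$ they are
$$
\mathcal L^\alpha=a^{-1}(\xi\partial_\xi)^2+\theta(1-a)\xi\partial_\xi,\qquad X_{z^k}^\alpha=\xi^{k+1}\partial_\xi.
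$$
On the last factor we have the induced operators $\mathcal L^0_{-2\theta\mu}$ and $X^0_{z^k}$.

Linear combinations of the $X_{z^k}^\alpha$, with coefficients in the localised ring, give derivations satisfying
$$
X_v^\alpha p_k^\beta=\delta_{\alpha\beta}\,k\,p^\alpha(vz^k).\tag{11}
$$
Here $v$ is any rational function regular at $\xi_\alpha$, with $v(0)=0$ if $\alpha=0$. By (2) and (9), the map (10) intertwines $\mathcal L$ with
$$
\sum_{\alpha\ne0}\big(\mathcal L^\alpha+X^\alpha_{V_\alpha}\big)+\mathcal L^0_{-2\theta\mu}+X^0_{V_0-V_0(0)}.\tag{12}
$$
So its kernel is invariant.

Conversely, let $I$ be an isolated primary component of a non-zero invariant ideal, and let $\mathfrak p=\sqrt I$. Then $I$ is invariant.

*Step 1: separating the points.* By the remark after (5) and Lemma 3, some element of $I$ has a partial derivative outside $\mathfrak p$. So in $A_0=(\Lambda/I)_{\mathfrak p}$ the sequence $p_k$ is killed by $h(S)$, where $h\in A_0[z]$ has an invertible coefficient. Every non-invertible element of $A_0$ is nilpotent. Dropping the nilpotent coefficients of $h$ and taking a high power, we may assume that $h$ is monic. Hence $A_0$ is a localisation of a finitely generated algebra, and is therefore Artinian.

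Let $A\supset A_0$ be its strict henselisation. This is a local Artinian ring with maximal ideal $\mathfrak n$, whose residue field $K$ is the algebraic closure of that of $A_0$. It is a union of étale extensions of $A_0$, so $\mathcal L$ and $\Gamma$ extend to it.

Lift the roots of $h$ from $K$ to $A$. Since $\mathfrak n$ is nilpotent, we obtain a decomposition
$$
p_k=\sum_{\alpha=0}^tp_k^\alpha
$$
into sequences located at points $\xi_0=0,\xi_1,\dots,\xi_t$, distinct modulo $\mathfrak n$. We may assume $p^\alpha\ne0$ for $\alpha\ne0$. Comparing components in (2), first in one index and then in the other, and in (9), we get
$$
\Gamma(p_j^\alpha,p_k^\beta)=\delta_{\alpha\beta}\,jk\,p_{j+k}^\alpha,\qquad
\mathcal Lp_k^\alpha=\pi^\alpha(\mathcal Lp_k)+k\,p^\alpha(z^kV_\alpha).\tag{13}
$$
At the non-zero points both sides are exponentials times polynomials in the indices, so these identities also hold for the index $0$. In particular, $A$-linear combinations of the $\Gamma(p_j^\alpha,\cdot)$ give derivations $X_v^\alpha$ of $A$ satisfying (11).

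*Step 2: modulo $\mathfrak n$, each non-zero point is a point mass.* Fix $\alpha\ne0$ and write $p_k^\alpha=\xi^kQ(k)$. For any derivation $Y$,
$$
Yp_k^\alpha=\xi^k\Big(kQ(k)\frac{Y\xi}{\xi}+(YQ)(k)\Big).\tag{14}
$$

Suppose that $Q\equiv0\pmod{\mathfrak n}$, and take $Y=X_1^\alpha$. Then $Yp_k=kp_k^\alpha\in\mathfrak n$. So $Y$ induces the zero derivation of $K$, and $Y\xi\in\mathfrak n$. By (14), the leading coefficient $b\ne0$ of $Q$ satisfies $b=b\,Y\xi/\xi$. This is impossible.

Suppose that $Q$ has degree $d\ge1$ modulo $\mathfrak n$, and work in $K$. For a suitable scalar multiple $v$ of $(z-\xi)^d$ we have $p^\alpha(vz^k)=\xi^k$. Then $Y=X_v^\alpha$ satisfies $Yp_k=Yp_k^\alpha=k\xi^k$. The coefficient of $k^{d+1}$ in (14) gives $Y\xi=0$, so $Y^2p_k=0$ for all $k$. Applying $Y^N$ to the relation $p_1^N+\dots=0$ of Lemma 1 gives $N!\,\xi^N=0$, which is again impossible.

Thus $p_k^\alpha\equiv p_0^\alpha\xi_\alpha^k\pmod{\mathfrak n}$, and $p_0^\alpha$ is invertible.

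*Step 3: the local structure.* Let $\mathfrak k$ be the kernel of the homomorphism
$$
\hat\Lambda^{\otimes t}\otimes\Lambda\longrightarrow A
$$
given by $\pi^1,\dots,\pi^t,\pi^0$. By (13), this homomorphism intertwines
$$
\mathcal L'=\sum_{\alpha\ne0}\mathcal L^\alpha+\mathcal L^0-2\theta\mu E^0
\qquad\text{with}\qquad
\mathcal L-\sum_{\alpha\ne0}X^\alpha_{V_\alpha}-X^0_{V_0-V_0(0)}.
$$
The superscripts in $\mathcal L'$ refer to the tensor factors. For $\alpha\ne0$ it also intertwines $\partial^\alpha$ with $X^\alpha_{1/z}$. Hence $\mathfrak k$ is preserved by $\mathcal L'$, by $\partial^\alpha$, and by
$$
\mathcal H^\alpha=\tfrac12[\partial^\alpha,[\partial^\alpha,\mathcal L']].
$$
By Step 2, Proposition 1 applies to each $\pi^\alpha$ with $\alpha\ne0$.

Let $\theta\ne-1$. Each non-zero point is then a particle of mass $1$, a particle of mass $-1/\theta$, or a cluster. So our homomorphism factors through
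$$
\mathbb C[\xi_1,\dots,\xi_t]\otimes(\mathcal C^\circ)^{\otimes l}\otimes\Lambda,
$$
where $\xi_\alpha$ now denotes the centre of mass. The image of $\mathfrak k$ in this ring is an ideal preserved by all $\partial/\partial\xi_\alpha$. By Proposition 1 it is also preserved by $\operatorname{End}(\mathcal C^\circ)^{\otimes l}$. It is therefore generated by its intersection $J$ with $\Lambda$.

The proper ideal $J$ is $(-2\theta\mu)$-invariant, because $\mathcal L'$ preserves $\mathfrak k$. It contains $p_k$ for large $k$, so it is punctual by Lemma 2. Thus $\Lambda\to A$ is the composition of (10) with an embedding, and $I=I_{n,m,l}(J)$.

For $\theta=-1$ we have $p_k^\alpha=(1+\varepsilon_\alpha)\xi_\alpha^k$ with $\varepsilon_\alpha^2=0$. The same argument gives an ideal $J\subset B_n\otimes\Lambda$ preserved by $\mathcal L+2\mu E$. Lemma 2, applied to its image under $\varepsilon_i\mapsto0$, shows that all $p_k$ are nilpotent modulo $J$. So $J$ has the required form.

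*Step 4: finiteness and uniqueness.* The elements $p_1,\dots,p_{n+m+l}$ are algebraically independent modulo $\mathfrak p_{n,m,l}$, since their Jacobian is a non-zero multiple of the Vandermonde determinant. A non-zero ideal contains a non-zero polynomial in $p_1,\dots,p_d$ for some $d$. So it lies in $\mathfrak p_{n,m,l}$ only if $n+m+l<d$.

For $\theta\ne-1$ the allowed masses are distinct. Hence $n,m,l$ can be read off from the sequence $p_k$ in $K$. It remains to recover $J$. In Step 1 we may take $h=z^jh_1$ with $h_1(0)$ invertible. The projection onto the component at zero is then a polynomial in $S$ over $A_0$, so $p_k^0\in A_0$. The ring $A_0$ embeds in the total ring of fractions of $R$. Therefore $J$ is the ideal of relations among the $p_k^0$ in $A_0$, and depends only on $I$. Theorem 1 is proved. ∎

**Proof of Theorem 2.** For a radical invariant ideal, the ring $A$ in the proof above is a field. Since $\mathcal C^\circ$ has non-zero nilpotents, it cannot embed in $A$, and $l=0$. So the ideal is a finite intersection of the primes $\mathfrak p_{n,m,0}=\ker\varphi_{n,m}$. Conversely, these primes are invariant, and so are their intersections. ∎

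## 5. Quantum integrals

For $J=\Lambda_+$, formula (12) is a matrix differential operator in $n+m+l$ variables, acting on functions with values in $(\mathcal C^\circ)^{\otimes l}$. For $l=0$ it is the deformed CMS operator. We now show that the integrals also restrict when clusters are present.

In [SV3, Section 5], Sergeev and Veselov construct commuting differential operators $\mathcal L^{(k)}$, $k\ge1$, on $\hat\Lambda$, with $\mathcal L^{(2)}=\mathcal L+\theta(p_0-1)E$. They show that for $p_0=n-m/\theta$ these operators preserve $\ker\varphi_{n,m}$.

We also need [BCES, Proposition 2.6]: if no non-empty subsum of $a_1,\dots,a_t$ vanishes, then $\mathbb C[\xi_1,\dots,\xi_t]$ is finite over the algebra generated by the sums $\sum_i a_i\xi_i^k$, and the latter algebra is finitely generated.

**Theorem 3.** *Let $\theta=-r/s$ be exceptional, and put $p_0=n-m/\theta+ls$. Then all the integrals $\mathcal L^{(k)}$ preserve $I_{n,m,l}(\Lambda_+)$.*

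**Proof.** Consider
$$
I=\ker\varphi_{n+sl,m}+\ker\varphi_{n,m+rl}\subset\mathfrak p_{n,m,l}.
$$
Both summands have total mass $p_0$. So $I$ is preserved by the integrals and by $\partial$.

By Theorem 1, $I$ has a minimal prime $\mathfrak p_{n',m',l'}$ with
$$
\mathcal D_{n,m,l}\subset\mathcal D_{n',m',l'}\subset\mathcal D_{n+sl,m}\cap\mathcal D_{n,m+rl}.
$$
All masses are positive, so the parametrisations of these varieties are finite and surjective. Every point of each variety is thus an actual configuration, in which particles may coincide or lie at zero.

Apply this to generic configurations in the two inclusions. Counting the non-integer masses gives $m\le m'\le m$. Counting the masses outside $(s/r)\mathbb Z$ gives $n\le n'\le n$. Comparing the total masses then gives $l'=l$.

Hence some $I_{n,m,l}(J)$ is an isolated component of $I$. It is preserved by the integrals and by $\partial$. The components at zero of $\partial p_k=kp_{k-1}$ give $\partial p_k^0=kp_{k-1}^0$ for $k\ge2$. By descending induction all $p_k^0$ vanish, so $J=\Lambda_+$. ∎

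## 6. Radicals, filters and finite generation

Theorems 1 and 2 immediately give the following.

**Corollary.** *The radical of every invariant ideal is invariant if and only if $\theta$ is not exceptional.*

Recall from [SV2] that a *filter* is a set $\Omega$ of Young diagrams closed under enlargement. For $\theta\notin\mathbb Q_{\le0}$ the Jack functions $P_\lambda$, $\lambda\in\Omega$, span an invariant ideal $I_\Omega$. By [SV2, Theorem 2], $\ker\varphi_{n,m}$ corresponds to the filter of diagrams containing the box $(n+1,m+1)$.

**Theorem 4.** *Let $\theta\notin\mathbb Q_{\le0}$, let $\Omega$ be a non-empty filter, and let $\nu$ be the intersection of all its diagrams. Then*
$$
\sqrt{I_\Omega}=\operatorname{Span}(P_\lambda:\lambda\supset\nu).
$$

**Proof.** By Theorem 1, the radical is the intersection of those $\ker\varphi_{n,m}$ which contain $I_\Omega$. They correspond exactly to the boxes $(n+1,m+1)$ of $\nu$. ∎

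For a filter generated by two rectangles this is the conjecture in [SV2, Section 7]. The next result extends [SV2, Theorem 8] to negative rational $\theta$, and to ideals preserved by $\mathcal L$ alone.

**Theorem 5.** *If $\theta\ne0$ is not a positive rational number, then $\Lambda/I$ is finitely generated for every non-zero invariant ideal $I$.*

**Proof.** The components of highest degree of the elements of $I$ span a non-zero invariant ideal, and it suffices to treat this ideal. So let $I$ be homogeneous and proper.

By Theorem 1, $\sqrt I\supset\ker\varphi_{n,m}$ for large $n,m$. The image of $\varphi_{n,m}$ is finitely generated by the result of [BCES] quoted above. So $\sqrt I$ contains an element $p_d-F(p_1,\dots,p_{d-1})$.

Lemma 3 at the origin now gives a homogeneous element $p_j+(\text{terms of length}\ge2)$ of $I$. Applying $X_{z^k}$ expresses every $p_{j+k}$ through power sums of lower degree modulo $I$. ∎

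The assumption on $\theta$ is necessary. For positive rational $\theta$, the image of $\varphi_{n,m}$ is not finitely generated when $n$ and $m$ are large [SV1, Theorem 5].

## 7. Embedded components and some open questions

Theorem 1 describes all invariant ideals which are the intersection of their isolated components. One may ask whether every invariant ideal is a finite intersection of invariant primary ideals. In general it is not.

**Proposition 2.** *For $\theta=-1/s$ with an integer $s\ge2$, there is an invariant ideal which is not a finite intersection of invariant primary ideals.*

**Proof.** Write the homomorphism $p_k\mapsto(s+\varepsilon)y^k$, with $\varepsilon^2=0$, as $\varphi+\varepsilon\psi$. Thus $\varphi=\varphi_{0,1}$. Put
$$
\mathfrak p=\ker\varphi_{s,0}=(e_k,\ k>s)\subset\ker\varphi,\qquad I=\{F\in\mathfrak p:\psi(F)=0\}.
$$
For $F\in\mathfrak p$ we have $\psi(GF)=\varphi(G)\psi(F)$. So $I$ is an ideal with radical $\mathfrak p$.

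Let $D=y\,d/dy$ and $T=s^{-1}D^2+(1-s^{-1})D$, so that $\varphi\mathcal L=T\varphi$. The eigenvalue $k+k(k-1)/s$ of $\mathcal L$ on $e_k$ equals that of $T$ on $y^k$. Moreover $\psi X_{z^j}=y^jD\psi$, which gives
$$
\psi\,\Gamma(G,e_k)=s^{-1}D\varphi(G)\,D\psi(e_k),\qquad k>s.
$$
By (2) we obtain $\psi\mathcal L=T\psi$ on $\mathfrak p$. Hence $I$ is invariant.

From $\sum\psi(e_k)t^k=(1+yt)^s\log(1+yt)$ we find that $\psi(e_{s+1})\ne0$ and that
$$
F=e_1e_{s+1}+s(s+2)e_{s+2}\in I.
$$

Suppose that $I\subset I_{n,m,0}(J)\subset\ker\varphi$. Comparing which $e_k$ lie in the radicals gives $n+ms=s$. We claim that $J=\Lambda_+$.

Otherwise $J$ lies in $J_2=(p_1^2,p_2,p_3,\dots)$. Indeed, an element $p_1+(\text{higher degree})$ of $J$ would produce, under the $X_{z^k}$, elements $p_j+(\text{higher degree})$ for all $j$, forcing the punctual ideal $J$ to be $\Lambda_+$. But the map (10) for $J_2$ sends $\sum e_kt^k$ to
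$$
(1+p_1^0t)\prod_i(1+x_it)\prod_j(1+y_jt)^s.
$$
It kills $e_{s+2}$ and does not kill $e_1e_{s+1}$, so it does not kill $F$. This proves the claim.

Thus every invariant primary ideal between $I$ and $\ker\varphi$ contains $e_{s+1}$. If $I$ were a finite intersection of invariant primary ideals, we would have $Ge_{s+1}\in I$ for some $G\notin\ker\varphi$. This contradicts $\psi(e_{s+1})\ne0$. ∎

We have not classified the embedded components. Are all their associated primes of the form $\mathfrak p_{n,m,l}$? Does an invariant primary decomposition always exist when $\theta$ is not a negative rational number? It would also be interesting to find the eigenfunctions of the matrix operators (12), and the analogue of Theorem 1 for the Macdonald operator.

## References

[BCES] A. Brookner, D. Corwin, P. Etingof, S. Sam, *On Cohen–Macaulayness of $S_n$-invariant subspace arrangements*, arXiv:1410.5096.

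[BE] R. Bezrukavnikov, P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009).

[BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Finite dimensional representations of rational Cherednik algebras*, arXiv:math/0208138.

[ES] P. Etingof, E. Stoica, *Unitary representations of rational Cherednik algebras*, Represent. Theory 13 (2009).

[F] M. Feigin, *Generalized Calogero–Moser systems from rational Cherednik algebras*, arXiv:0809.3487.

[FVV] M. Feigin, M. Vasilev, M. Vrabec, *Generalised spin Calogero–Moser systems from Cherednik algebras*, arXiv:2509.14099.

[G] E. Gorsky, *Arc spaces and DAHA representations*, Selecta Math. 19 (2013).

[H] G. Heckman, *A remark on the Dunkl differential-difference operators*, in: Harmonic Analysis on Reductive Groups, Progr. Math. 101, Birkhäuser, 1991.

[PS] A. Petukhov, S. Sierra, *The Poisson spectrum of the symmetric algebra of the Virasoro algebra*, arXiv:2106.02565.

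[SV1] A. N. Sergeev, A. P. Veselov, *Deformed quantum Calogero–Moser problems and Lie superalgebras*, arXiv:math-ph/0303025.

[SV2] A. N. Sergeev, A. P. Veselov, *Generalised discriminants, deformed quantum Calogero–Moser system and Jack polynomials*, arXiv:math-ph/0307036.

[SV3] A. N. Sergeev, A. P. Veselov, *Dunkl operators at infinity and Calogero–Moser systems*, arXiv:1311.0853.
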